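# Etching of Random Solids: Percolation Geometry without the Gradient Percolation Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite volume $V$ of solution that etches a random solid of width $L$ stops on a fractal front. Simulations have been read as showing that this front obeys the laws of gradient percolation with gradient length $V/L$, namely width $(V/L)^{4/7}$ and length per column $(V/L)^{3/7}$. A conservation law for the product of the two was conjectured. We prove that on the triangular lattice, in the limit of wide samples, the exponents are $48/79$ and $36/79$. The product has exponent $84/79$, so the conjectured law is false for etching. We also determine the exponent of the final etching power and the asymptotic depth of the front. The exponents change because etchant is spent only on a percolation cluster, whose density vanishes at the threshold.

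## 1. Introduction: imposed gradients and generated gradients

A solution that is used up as it attacks a disordered solid drives itself towards the percolation threshold. The surface it leaves behind looks like the front of a percolation model with a slowly varying occupation probability. This paper determines the size of that surface.

### Gradient percolation (GP)

In GP [1], the sites at depth $x$ are occupied independently with probability $1-x/L_g$. The front separates the large occupied cluster from the large empty one. The gradient $1/L_g$ is imposed from outside.

### Etching gradient percolation (EGP)

The etching model of Sapoval, Santra and Barboux [2], in the form studied in [3, 4], is defined as follows.

- The triangular lattice consists of the sites $v=(x,y)\in\mathbb Z^2$, with steps $\pm(1,0),\pm(0,1),\pm(1,-1)$. We call $x$ the depth or row. In a sample of width $L$, the coordinate $y$ is taken modulo $L$.
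- The sites have independent resistances $r_v$, uniform on $[0,1]$.
- The solution occupies $A_0=\{x\le0\}$ at time $0$. It grows according to its etching power $p_t$:
$$A_{t+1}=A_t\cup\{v\text{ adjacent to }A_t:\ r_v<p_t\}.\tag{1.1}$$
- Each dissolved site uses one molecule of etchant, so $p_t=p_0-|A_t\setminus A_0|/V$.

The *front* consists of the sites adjacent to $A_\infty=\bigcup_tA_t$ that lie in an infinite component of the remaining solid. Let $N_f$ be their number, and let $x_f$ and $\sigma_f$ be the mean and standard deviation of their depths. Let $p_f$ be the final etching power.

Put $\ell=V/L$. Write $\theta(u)$ for the density of the infinite cluster in site percolation with parameter $u$. The threshold is $1/2$.

**Theorem.** *Fix $p_0\in(1/2,1]$. For every sufficiently large $\ell$, the quantities $\sigma_f$, $N_f/L$, $p_f$ and $x_f$ converge in probability to constants as $L\to\infty$ with $V=\ell L$. As $\ell\to\infty$, these constants satisfy*
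$$\sigma_f=\ell^{48/79+o(1)},\qquad \frac{N_f}{L}=\ell^{36/79+o(1)},\qquad \frac12-p_f=\ell^{-36/79+o(1)},$$
*and*
$$\frac{x_f}{\ell}\longrightarrow\int_{1/2}^{p_0}\frac{du}{\theta(u)}.$$

The heuristic reason is short. Advancing by one row dissolves about $\theta(p)$ sites per column, so $dp/dx\approx-\theta(p)/\ell$. At $p=1/2+\varepsilon$, the distance left to travel is therefore about $\ell\varepsilon^{31/36}$. This equals the correlation length $\varepsilon^{-4/3}$ when $\varepsilon=\ell^{-36/79}$.

The main task of the proof is to show that the solution stays flat enough for this computation to apply. Its speed is unknown, and the threshold applied to a site depends on the random time at which that site is reached.

Section 2 collects known results. Section 3 extends two critical length estimates to the near-critical window. Section 4 proves the theorem and compares EGP with GP. Section 5 discusses the consequences.

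## 2. Known results

### 2.1. GP and EGP

Sapoval, Rosso and Gouyet [1] predicted the exponents $4/7$ and $3/7$ for the width and length per column of the GP front. Nolin [6] proved them on the triangular lattice.

The idea that etching generates its own gradient is from [2]. Gabrielli, Baldassarri and Sapoval [3] identified this gradient with $L/V$, using a layer-by-layer approximation and simulations. A phenomenological field theory followed in [5].

Desolneux, Sapoval and Baldassarri [4] gave evidence that the GP power laws extend to very steep gradients in both models. They proposed that $\sigma_fN_f/L$ is proportional to $L_g$ in GP and to $V/L$ in EGP. We know of no earlier rigorous determination of the EGP exponents.

### 2.2. Standard percolation

Distances and diameters use the sup norm in lattice coordinates, and $B(v,n)$ is the ball of radius $n$. We omit integer parts. A site is *$u$-open* if $r_v<u$, and *$u$-closed* otherwise. A *critical* path is a $1/2$-open path. The infinite $u$-open cluster is $\mathcal C_u$, and $d_u$ is the graph distance along $u$-open paths.

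A quantity is *negligible* if it is $O(\ell^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $f\prec g$ if, for every $\delta>0$, we have $f\le\ell^\delta g$ for large $\ell$, w.o.p. if the quantities are random. These estimates are uniform in the scales and thresholds involved.

Statements about all sites or paths are restricted to a box whose radius is an arbitrary fixed power of $\ell$. Union bounds over such a box preserve overwhelming probability.

We often assume, for some fixed $\delta>0$, that
$$1\le n\le\ell,\qquad u_-\le\tfrac12\le u_+,\qquad |u_\pm-\tfrac12|\le n^{-3/4}\ell^{-\delta}.\tag{2.1}$$

**(K1) Scaling** [7–10]. The function $\theta$ is continuous and increasing on $[1/2,1]$, and $\theta(1/2+\varepsilon)=\varepsilon^{5/36+o(1)}$. The correlation length is $\xi(1/2\pm\varepsilon)=\varepsilon^{-4/3+o(1)}$. Below this length, the Russo–Seymour–Welsh (RSW) bounds hold, and an open arm to distance $n$ has probability $n^{-5/48+o(1)}$. Above it, an arm of the subcritical colour has probability at most $Ce^{-cn/\xi}$.

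There are two standard consequences.

- Let $u=1/2+\varepsilon$ with $\varepsilon\ge1/\ell$, and let $m\ge\varepsilon^{-4/3}\ell^\eta$ with $\eta>0$ fixed. Then w.o.p. every site $z$ is surrounded by a circuit $\Gamma_z\subset\mathcal C_u$ in $B(z,m)\setminus B(z,m/2)$.
- Under (2.1), for $k\le Cn$, the number of disjoint $u_+$-open crossings of $B(z,2k)\setminus B(z,k)$ is $\prec1$. This follows from RSW and the van den Berg–Kesten inequality. We call it the *BK bound*.

**(K2) Arms with two thresholds** ([11, Proposition 1.3], with the exponents of [8]; see also [12]). Assume (2.1) and $1\le a\le b\le Cn$. The probability that an annulus with radii $a,b$ is crossed by two disjoint arms, one $u_+$-open and one $u_-$-closed, is $\prec(a/b)^{1/4}$. For four such arms of alternating types, it is $\prec(a/b)^{5/4}$.

**(K3) Shortest critical paths** (Đanković, Markering, Miller and Yuan [13, Corollary 1.3]). There is an exponent $\zeta\in[1,2]$ with the following property. In the incipient infinite cluster, let $S_n$ be the graph distance from $0$ to $\partial B(0,n)$. For all $\delta,A>0$,
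$$P_{\rm IIC}\big(S_n\notin[n^{\zeta-\delta},n^{\zeta+\delta}]\big)=O(n^{-A}).$$
The value of $\zeta$ will not matter.

**(K4) Critical interfaces** (Holden, Li and Sun [14, Theorem 1.4]). Take a smooth Jordan domain with mesh $1/n$, with one boundary arc open and the other closed. Run the exploration path at a suitable deterministic speed of $n^{7/4+o(1)}$ steps per unit time. It then converges in law, as a parametrized curve in the uniform topology, to SLE$_6$ in its natural parametrization.

By tightness, for fixed $c,\delta>0$, with probability tending to one every subarc of diameter at least $c$ has at least $n^{7/4-\delta}$ steps.

**(K5) Talagrand's convex distance inequality** [15]. Let $E,E'$ be events in a product space. Suppose that each $\omega\in E$ has a set of at most $N$ coordinates on which it differs from every $\omega'\in E'$ in at least $k$ places. Then $P(E)P(E')\le e^{-k^2/(4N)}$.

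## 3. The near-critical window: critical lengths without exact criticality

### 3.1. Stable parallelograms

Assume (2.1). A *colouring* declares each site open or closed, with all $u_-$-open sites open and all $u_+$-closed sites closed. The other sites are *free*. Their colours may depend on the resistances in any way.

Let $Q$ be a lattice parallelogram with sides between $n$ and $Cn$, and let $1\le s\le n/10$. Clusters are taken inside $Q$. We call $Q$ *$s$-stable* if the following hold whenever a colouring $\omega'$ is obtained from a colouring $\omega$ by opening sites:

- **(a)** No open cluster of $\omega'$ contains two open clusters of $\omega$ of diameter at least $s$.
- **(b)** An open cluster of $\omega'$ joining two opposite sides contains an open cluster of $\omega$ joining them.

We also require both properties with the colours exchanged. The next lemma is a pivotal-site estimate in the manner of [7, 11].

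**Lemma 1.** *The probability that $Q$ is not $s$-stable is $\prec(u_+-u_-)n^2s^{-5/4}$.*

*Proof.* Pass from $\omega$ to $\omega'$ one site at a time. If (a) fails, some free site $v$, just before being opened, is adjacent to two open clusters of diameter at least $s$. If (b) fails, some free site $v$ completes the first crossing inside the offending cluster. The longer half of that crossing lies in a cluster of diameter at least $s$ which does not yet touch the opposite side.

In both cases $v$ is closed and adjacent to an open cluster $O$ of diameter at least $s$. It also belongs to a connected set $O'\subset Q\setminus O$ of diameter at least $s$. In case (a), $O'$ is $v$ with the other cluster. In case (b), it is $v$ with the other half of the crossing and the opposite side.

Let $k=\operatorname{dist}(v,\partial Q)$. Two distinct open clusters run from neighbours of $v$ to distance $\min(k,s/4)$. Hence there are four alternating arms to that distance.

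The cluster $O$ gives an open arm to distance $s/4$. There is also a closed arm to that distance. Otherwise the outer boundary of the closed cluster of $v$ would be a connected open set separating $v$ from $Q\setminus B(v,s/4)$. It would meet both $O$ and $O'$, which is impossible.

These arm events do not involve $r_v$, and each value of $k$ occurs $O(n)$ times. By (K2) and independence of disjoint annuli, the total probability is
$$\prec(u_+-u_-)\Big(n\sum_{k=1}^{s}k^{-5/4}(k/s)^{1/4}+n^2s^{-5/4}\Big).$$
The second term dominates up to a logarithm. ∎

### 3.2. Shortest paths

**Lemma 2.** *Let $1\le n\le\ell^2$. Every critical path of diameter $n$ has length $\succ n^\zeta$. Its ends are joined by a critical path of length $\prec n^\zeta$ that stays within distance $n/2$ of it.*

*Proof.* For $n\le\ell^\delta$ the claims hold trivially up to a factor $C\ell^{2\delta}$, so assume $n>\ell^\delta$.

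By RSW and positive association, a given site of $\partial B(0,n)$ is joined outside this box to $\partial B(0,n')$ with probability at least $n^{-C}P(0\leftrightarrow\partial B(0,n'))$. Letting $n'\to\infty$ gives $P(E)\le n^CP_{\rm IIC}(E)$ for every event $E\subset\{0\leftrightarrow\partial B(0,n)\}$ determined by the box. Thus the bounds of (K3) hold w.o.p. at every site that has a critical arm of the relevant radius. This proves the first claim.

It also gives, from each site $z$ of the path, a critical path $\pi_z$ to $\partial B(z,n/2)$ of length $\prec n^\zeta$. By the BK bound, a maximal disjoint family of the $\pi_z$ has $\prec1$ members. Every $\pi_z$ meets one of them. The connected graph $\bigcup_z\pi_z$ is therefore covered by $\prec1$ intrinsic balls of radius $\prec n^\zeta$, so its intrinsic diameter is $\prec n^\zeta$. ∎

**Proposition 3.** *Let $1\le n_0\le n\le\ell$ and $|u-1/2|\le n_0^{-3/4}$.*

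1. *Every $u$-open path of diameter at least $n$ has length $\succ(n/n_0)\,n_0^\zeta$.*
2. *The ends of every $u$-open path of diameter at most $n$ are at $d_u$-distance $\prec(n/n_0)^2n_0^\zeta$.*

*Proof.* Let $\Lambda(n)$ be the least length in part 1, and $D(n)$ the greatest distance in part 2. Put $u_-=\min(u,1/2)$ and $u_+=\max(u,1/2)$. We prove that, under (2.1),
$$\Lambda(n)\succ\ell^{-\delta/2}n^\zeta,\qquad D(n)\prec\ell^{\delta/2}n^\zeta.\tag{3.1}$$

This suffices. Indeed, (2.1) holds at the scale $n_1=n_0\ell^{-2\delta}$, and if $n_1<1$ trivial bounds can be used instead. A path of diameter at least $n$ contains $cn/n_1$ successive pieces of diameter $n_1$. By the BK bound, a self-avoiding $u$-open path of diameter at most $n$ splits into $\prec(n/n_1)^2$ pieces of diameter at most $n_1$. Both claims follow with losses $\ell^{O(\delta)}$, and $\delta$ is arbitrary.

*Bad points.* Put $R=\ell^{\delta/4}$, and take a scale $g$ with $100\le g\le n/R$. Call $z\in g\mathbb Z^2$ *bad* if some parallelogram in $B(z,7g)$ with corners in $g\mathbb Z^2$ is not $g/10$-stable. By Lemma 1, this has probability $\prec\ell^{-\delta}$.

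Badness has finite range of dependence on the grid, and a box of radius $CRg$ contains $O(\ell^{\delta/2})$ grid points. Hence, w.o.p., every such box contains at most $\log\ell$ bad points. Call a path *clear* if no bad point lies within distance $g$ of it.

*Shadowing.* Cut a clear $u_+$-open path of diameter at least $2g$ into $N$ successive pieces with diameters in $[2g,4g]$. The $i$th piece crosses a grid parallelogram of width $g$ and length at most $6g$. By (b), the cluster of this crossing contains a $u_-$-open crossing. Choose a site $z_i$ on the latter.

Apply (a) in the boxes $B(z,7g)$ at the grid points nearest to the ends of the pieces. We obtain the following links, each of diameter at most $14g$:

- Each $z_i$ is joined to every site of the $i$th piece by a $u_+$-open path.
- Each $z_i$ is joined to $z_{i+1}$ by a $u_-$-open path.
- If an end of the original path lies on a $u_-$-open path of diameter at least $g$, its link to $z_1$ or $z_N$ can be taken $u_-$-open.

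*Lower bound.* For $u\le1/2$, use Lemma 2. For $u>1/2$ we multiply counts over scales, as in [16].

Consider a $u$-open path of diameter $Rg$, and project it on a coordinate in which it has this extent. The projections of the nearby bad points leave a gap of length $\succ Rg$. So there is a clear subpath of diameter $\succ Rg$.

Shadow this subpath. By Lemma 2, a critical path of length $\prec Ng^\zeta$ passes through $z_1,\dots,z_N$. It has diameter $\succ Rg$, so Lemma 2 also gives $N\succ R^\zeta$. Therefore
$$\Lambda(Rg)\succ R^\zeta\Lambda(g).$$
At most $4/\delta$ iterations lead from $n$ to a scale below $100R$. This gives $\Lambda(n)\succ n^\zeta/R^2$.

*Upper bound.* Take a self-avoiding $u$-open path of diameter at most $Rg$. Cut it successively, stopping the piece that starts at $z$ when it reaches distance
$$\lambda(z)=\max\big(2g,\ \tfrac1{10}\operatorname{dist}(z,\text{bad points})\big)$$
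from $z$. Except for the last, the pieces with $\lambda(z)\in[k,2k)$ start within $20k$ of one of at most $\log\ell$ bad points. The BK bound, summed over dyadic $k$, shows that there are $\prec1$ pieces.

The ends of a piece of diameter at most $14g$ are at distance at most $D(14g)$. Any other piece is clear, as is every path in $B(z,2\lambda(z))$. There are two cases for such a piece.

If $u\ge1/2$, shadow the piece and join $z_1$ to $z_N$ using Lemma 2. The ends of the piece are at distance $\prec D(14g)+(Rg)^\zeta$.

If $u<1/2$, the piece is critical. Lemma 2 joins its ends by a clear critical path of length $\prec(Rg)^\zeta$. By the lower bound in that lemma, this path splits into $N\prec R^\zeta$ pieces for shadowing. Its shadow joins the two ends by a $u$-open path of length at most $(N+1)D(14g)$. If the path has diameter less than $2g$, property (a) gives the bound $D(14g)$ directly.

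In all cases,
$$D(Rg)\prec R^\zeta D(14g)+(Rg)^\zeta.$$
Iterate a bounded number of times, down to a scale below $100R$, where $D\le CR^2$. This gives $D(n)\prec R^2n^\zeta$ and proves (3.1). ∎

### 3.3. Interfaces

**Lemma 4.** *Assume (2.1) and $n\ge\ell^{1/2}$. Let $Q$ be an $n\times3n$ parallelogram. With probability tending to one, the following holds for every colouring and every interface that crosses $Q$ between its long sides: at least $n^{7/4}\ell^{-\delta}$ edges join the open and closed clusters bordering the interface.*

*Proof.* Put $s=n\ell^{-\delta/2}$. By Lemma 1, we may assume that $Q$ is $s$-stable.

Call the $u_-$-open and $u_+$-closed clusters that join the long sides *cores*. By (a) and (b), each crossing cluster of each colouring contains exactly one core. By planarity, crossing clusters are linearly ordered, and crossing interfaces correspond to consecutive pairs. The given interface therefore separates two consecutive cores, an open one $O$ and a closed one $K$.

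In the critical colouring, the clusters containing $O$ and $K$ are also consecutive. Let $I$ be the crossing interface between them.

Add an open layer along one long side of $Q$ and a closed layer along the other. Extend these layers to the two boundary arcs of a smooth domain, fixed after rescaling. Then $I$ is a subarc of the exploration path. By (K4), with probability tending to one, every such $I$ crosses at least $n^{7/4}\ell^{-\delta/4}$ edges.

We show that few of these edges fail to join $O$ to $K$. Each has two critical arms to distance $n/3$. Hence the expected number within $10s$ of $\partial Q$, over all choices of $I$, is $\prec ns\cdot n^{-1/4}=n^{7/4}\ell^{-\delta/2}$.

Take any other edge of $I$ whose open end $a$ is not in $O$. Open sites one at a time, from the $u_-$-colouring to the critical colouring. Let $v$ be the free site whose opening connects $a$ to $O$. By (a), $k=|v-a|\le s+1$.

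The site $v$ has four alternating arms to distance $k/2$. The interface provides two arms in $B(a,k/4)$, and two in $B(a,n/3)\setminus B(a,2k)$. These three regions are disjoint. By (K2), the expected number of such edges, including the case $v=a$, is
$$\prec n^2(u_+-u_-)\,n^{-1/4}\sum_{k=1}^{s+1}k\cdot k^{-5/4}\prec n^{7/4}\ell^{-\delta}.$$
The closed end is treated in the same way. Markov's inequality completes the proof. ∎

## 4. Large volumes: the gradient generated by the solution

We first study the sample of infinite width. It evolves by (1.1), with the deterministic powers defined recursively by
$$p_t=p_0-\frac{M_t}{\ell},\qquad M_t=\sum_{x\ge1}\rho_t(x),\qquad \rho_t(x)=P\big((x,0)\in A_t\big).\tag{4.1}$$
Let $p_f=\lim p_t$, and let $n_f(x)$ be the probability that $(x,0)$ is on the front. Here $N_f/L$ means $\sum_xn_f(x)$, while $x_f$ and $\sigma_f$ are the mean and standard deviation of the normalized profile $n_f$. Section 4.6 shows that these are the limits in the theorem.

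Put
$$\varepsilon_*=\ell^{-36/79},\qquad u_*=\tfrac12+\varepsilon_*,\qquad \sigma=\ell^{48/79}.$$
We will use the identities
$$\sigma=\varepsilon_*^{-4/3}=\ell\varepsilon_*^{31/36}=\ell^{1/2}\varepsilon_*^{-17/72},\qquad \ell\varepsilon_*=\sigma^{43/48}=\sigma\varepsilon_*^{5/36}.\tag{4.2}$$

For a nonincreasing sequence $(p_t)$, call a path $\gamma$ starting in $A_0$ *admissible* if $r_{\gamma(i)}<p_{i-1}$ for all $i\ge1$. By induction, $A_t$ is the set of ends of admissible paths of length at most $t$.

### 4.1. Comparison with a static gradient

The following estimate is the central step. We construct a static profile whose arrival times match the given sequence of powers, and then trap the etching between two translates of this profile.

**Proposition 5.** *Fix $0<\eta<1/100$. Let $u=1/2+\varepsilon\in[u_*,1]$, and put*
$$u'=\min(1,\tfrac12+\varepsilon\ell^\eta),\qquad n_0=\varepsilon^{-4/3},\qquad m=n_0\ell^\eta.$$
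*Let $m\le H\le\ell^2$ and $w=\ell^{11\eta}\sqrt{Hn_0}$. Run (1.1) with any deterministic nonincreasing sequence in $[u,u']$. For each $t$ there is a deterministic $h\in[0,H]$ such that, w.o.p.,*
$$\mathcal C_u\cap\{x\le h-w\}\subset A_t.$$
*If $h<H$, then also $t<\ell^3$ and, w.o.p., $A_t\subset\{x\le h+w\}$.*

*Proof.* Put $\tau_\pm=n_0^\zeta\ell^{\pm3\eta}$. By (K1) and Proposition 3, the following event $G$ holds w.o.p.

- **(G1)** Every site $z$ is surrounded by a circuit $\Gamma_z\subset\mathcal C_u\cap B(z,m)$.
- **(G2)** For $z,z'\in\mathcal C_u$, we have $d_u(z,z')\le\tau_+(1+|z-z'|/m)$.
- **(G3)** Every $u'$-open path of diameter at least $m$ has length at least $\tau_-$.

For (G2), two sites of $\mathcal C_u$ within distance $3m$ are connected through a surrounding circuit of diameter $O(m)$. Apply Proposition 3 and chain such pairs. For (G3), apply Proposition 3 with $\max(1,n_0\ell^{-4\eta/3})$ in place of $n_0$.

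*Step 1: repairing paths.* Take any deterministic profile $q(x)\in[u,u']$, $x\ge1$. A site $v$ of depth $x\ge1$ is *$q$-open* if $r_v<q(x)$. A *$q$-path* starts on row $0$ and is $q$-open thereafter. Let $d(v)$ be the least length of a $q$-path to $v$, with $d=0$ on $\{x\le0\}$.

Tile the plane by blocks of side $m$. Suppose that a path $\gamma$ from row $0$ is, after its first site, $q$-open outside $k$ blocks. We claim that on $G$, every $v\in\mathcal C_u$ within $3m$ of its end satisfies
$$d(v)\le|\gamma|+C(k+1)\tau_+.\tag{4.3}$$

For each exceptional block in turn, erase the part of $\gamma$ from its first visit to its last. At most $k+1$ open pieces remain, separated by gaps of total size $O((k+1)m)$.

Discard a piece with ends $a,b$ if it lies in $B(a,m)\cup B(b,m)$. Any other piece meets $\Gamma_a$ and later $\Gamma_b$, so we can trim it to start and end in $\mathcal C_u$. The gaps still have total size $O((k+1)m)$.

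Start from a site of $\Gamma_{\gamma(0)}$ of nonpositive depth, fill the gaps using (G2), and finish at $v$. The part after the last visit to row $0$ proves (4.3).

*Step 2: concentration.* For $v$ of depth at most $2H$, let $Y_v=\min_{B(v,m)}d$. On $G$ we have $Y_v\le C\tau_+H/m<\ell^3$. By (G3), a minimizing path meets at most $N=C\ell^{6\eta}H/m$ blocks.

If another environment in $G$ differs on only $k$ of those blocks, its value of $Y_v$ is larger by at most $C(k+1)\tau_+$, by (4.3). Apply (K5) with the blocks as coordinates, grouping all remote blocks into one, and with $k=\ell^{\eta/2}\sqrt N$. It follows that, w.o.p., $Y_v$ is within
$$\Delta=\ell^{4\eta}\tau_+\sqrt{H/m}$$
of its median. This median depends only on the depth of $v$. (For concentration of the chemical distance at a fixed supercritical parameter, see [17].)

For $0\le x\le H$, let $T(x)$ be the least length of a $q$-path to row $x$ that starts at $|y|\le\ell^3$. Let $\mu(x)$ be its smallest median. Then $\mu$ is nondecreasing, $\mu(0)=0$, $\mu(H)<\ell^3$, and $\mu(x)$ depends only on $q(1),\dots,q(x)$. On $G$,
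$$\min_{|y|\le2\ell^3}Y_{(x+m,y)}\le T(x)\le Y_{(x+m,0)}.$$
So $\mu(x)$ is within $\Delta$ of the median of $Y_{(x+m,0)}$. Using (4.3) with $k=0$, we conclude that w.o.p., for $0\le x\le H$,
$$d(v)\ge\mu(x)-2\Delta\quad\text{for all $v$ on row $x$},\tag{4.4}$$
$$d(v)\le\mu(x)+3\Delta\quad\text{for all $v\in\mathcal C_u$ of depth at most $x+m+1$}.\tag{4.5}$$
Moreover, by (G3), crossing $w$ rows along a $u'$-open path takes at least
$$c\tau_-w/m=c\ell^{\eta/2}\Delta\ge3\Delta\tag{4.6}$$
steps.

*Step 3: choosing the profile.* Define $q$ recursively by
$$q(x+1)=p_{\mu(x)}\quad(0\le x<H),\qquad q(x)=u\quad(x>H).$$
Set $h=\max\{x\le H:\mu(x)\le t\}$. If $h<H$, then $t<\mu(H)<\ell^3$.

*Step 4: the upper inclusion.* Assume $h<H$, and start the etching from $\{x\le-w\}$. Let $\gamma$ be an admissible path of length at most $t$, stopped if it reaches row $H$. We show by induction on $i$ that $i\ge\mu(x)$ whenever $\gamma(i)$ is on a row $x\ge0$.

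Let $j_0\le i$ be the last visit to row $0$. By (4.6), $j_0\ge3\Delta$. Suppose that $j_0<j\le i$ and that $\gamma(j)$ has depth $x'$. Its predecessor has depth at least $x'-1$, so $j-1\ge\mu(x'-1)$ by induction. Hence
$$r_{\gamma(j)}<p_{j-1}\le p_{\mu(x'-1)}=q(x').$$
The part of $\gamma$ from $j_0$ to $i$ is thus a $q$-path. Now (4.4) gives $i\ge j_0+\mu(x)-2\Delta\ge\mu(x)$.

Since $\mu(h+1)>t$, row $h+1$ is not reached by time $t$. Translation by $w$ gives the upper inclusion.

*Step 5: the lower inclusion.* Start the etching from $\{x\le w\}$. Let $v\in\mathcal C_u$ have depth in $(w,h]$, and let $\gamma$ be a shortest $q$-path to $v$. Its last visit $j_0$ to row $w$ satisfies $j_0\ge3\Delta$.

Suppose that $j>j_0$ and that $\gamma(j)$ has depth $x'\le H$. From time $j$ onwards the path meets $\mathcal C_u\cap B(\gamma(j),m)$, either at $v$ or on $\Gamma_{\gamma(j)}$. Since the path is shortest, (4.5) gives $j\le\mu(x'-1)+3\Delta$. Therefore
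$$r_{\gamma(j)}<q(x')=p_{\mu(x'-1)}\le p_{j-j_0-1}.$$
Sites of $\gamma$ deeper than $H$ are $u$-open, so they satisfy the same final bound.

The part of $\gamma$ after $j_0$ is therefore admissible. By (4.5), its length is at most $\mu(h)\le t$. Translation by $-w$ gives the lower inclusion. ∎

### 4.2. The position of the solution

We return to the powers (4.1). For $u\in[u_*,p_0]$, let $t(u)=\sup\{t:p_t\ge u\}$.

**Proposition 6.** *For $u=1/2+\varepsilon\in[u_*,p_0]$, we have $t(u)\le\ell^4$. There are deterministic numbers $X(u)\in[0,\ell^2]$, with $X(p_0)=0$, and*
$$w(u)=\ell^{1/2+o(1)}\varepsilon^{-17/72},$$
*with $o(1)$ independent of $u$, such that w.o.p.*
$$\begin{gathered}\mathcal C_u\cap\{x\le X(u)-w(u)\}\subset A_{t(u)},\\ A_{t(u)+1}\subset\{x\le X(u)+w(u)\},\\ A_\infty\cap\{x>X(u)+w(u)\}\subset\mathcal C_u.\end{gathered}\tag{4.7}$$

*Proof.* Fix a small $\eta$ and put $u_j=\max(u_*,1/2+(p_0-1/2)\ell^{-j\eta})$. This sequence reaches $u_*$ in at most $1/\eta$ steps. Suppose inductively that, w.o.p.,
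$$\mathcal C_{u_j}\cap\{x\le a\}\subset A_{t(u_j)},\qquad A_{t(u_j)+1}\subset\{x\le b\},$$
where $b-a\le1+4j\,\ell^{1/2+23\eta}(u_j-1/2)^{-17/72}$. For $j=0$, take $a=0$ and $b=1$.

Let $u=1/2+\varepsilon\in[u_{j+1},u_j)$. If $t(u)=t(u_j)$, the same $a,b$ work for $u$. Otherwise put $t_0=t(u_j)+1$ and $t_1=\min(t(u),t_0+\ell^3)$. Apply Proposition 5 at time $t_1-t_0$ to the sequence $p_{t_0},\dots,p_{t_1},p_{t_1},\dots$, with
$$H=\ell^{1+24\eta}\varepsilon^{31/36},\qquad w=\ell^{1/2+23\eta}\varepsilon^{-17/72}.$$
By (4.2), $m\le w\le\ell^{-\eta}H$. In particular, $b-a=o(H)$.

Compare the true process with one restarted at time $t_0$ from $\{x\le a-m\}$. An admissible path of the latter that ends deeper than $a$ meets the circuit around its starting point. That circuit already lies in $A_{t_0}$. Hence, w.o.p.,
$$\mathcal C_u\cap\{x\le a-m+h-w\}\subset A_{t_1}.$$

If $h=H$, this gives
$$M_{t_1}-M_{t_0}\ge\theta(u)H/2-o(1)\ge\ell^{1+23\eta}\varepsilon.$$
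But $M_{t_1}-M_{t_0}=\ell(p_{t_0}-p_{t_1})\le\ell^{1+\eta}\varepsilon$. So $h<H$, and consequently $t_1=t(u)$.

Comparison with the process restarted from $\{x\le b\}$ now gives $A_{t(u)+1}\subset\{x\le b+h+w+1\}$. The gap $b-a$ has grown by at most $4w$, which completes the induction. Both comparisons hold in the same environment, so no independence between stages is needed. Define $X(u)$ as the sum of the advances $h$.

Finally, take a site of $A_\infty$ more than $m$ deeper than the new upper bound. It has an arm to distance $m$ made of sites dissolved after time $t(u)+1$. This arm is $u$-open and meets a circuit in $\mathcal C_u$, so the site is in $\mathcal C_u$.

We have proved (4.7) with $w(u)=\ell^{1/2+24\eta}\varepsilon^{-17/72}$ for every small fixed $\eta$. Let $\eta$ tend to zero sufficiently slowly with $\ell$. ∎

Write $X_*=X(u_*)$ and $t_*=t(u_*)$. By (4.2), $w(u)\le w(u_*)=\sigma\ell^{o(1)}$.

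### 4.3. The arrest of the etching

**Lemma 7.** *We have $1/2-p_f\succ\varepsilon_*$. There is $W=\sigma\ell^{o(1)}$, with $W\ge2w(u_*)$, such that*
$$\sum_{x>X_*+W}x^2\rho_\infty(x)\qquad\text{and}\qquad\sum_{|x-X_*|>W}x^2n_f(x)$$
*are negligible.*

*Proof.* Fix a small $\delta>0$, and put
$$n=\sigma\ell^{2\delta},\qquad u=\tfrac12-n^{-3/4}\ell^{-\delta}=\tfrac12-\varepsilon_*\ell^{-5\delta/2},\qquad t_1=t_*+n^\zeta\ell^\delta.$$
We claim that $p_{t_1}<u$. Suppose not, and take a site $v$ of depth in $(X_*+w(u_*),X_*+n]$.

By (K1) and lattice symmetry, with probability $\succ n^{-5/48}$ there is a $u$-open path in $B(v,3n)$ from $v$ to the shallowest side of this box. W.o.p., the endpoint of that path is surrounded, within distance $\sigma\ell^\delta$, by a circuit of $\mathcal C_{u_*}$. This circuit lies in $A_{t_*}$ by (4.7), and the path meets it. Proposition 3 then gives $v\in A_{t_1}$.

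On the other hand, w.o.p. $v\notin A_{t_*+1}$. Summing over depths,
$$M_{t_1}-M_{t_*+1}\succ n^{43/48}=\ell^{43\delta/24}\,\ell\varepsilon_*.$$
By (4.1), the left side is at most $\ell(u_*-u)\le2\ell\varepsilon_*$. This contradiction proves the claim, and with it the bound on $p_f$.

The sites dissolved between times $t_*+1$ and $t_1$ are $u_*$-open. By Proposition 3 with $n_0=\sigma$, a $u_*$-open path of diameter $\sigma\ell^{6\delta}$ has length $\succ\sigma^\zeta\ell^{6\delta}$. But $t_1-t_*\le\sigma^\zeta\ell^{5\delta}$. Thus, w.o.p.,
$$A_{t_1}\subset\{x\le X_*+2\sigma\ell^{6\delta}\}.$$

All later growth follows $u$-open paths, which are subcritical with correlation length $\sigma\ell^{10\delta/3+o(1)}$. So $\rho_\infty(x)$ is negligible for $x>X_*+\sigma\ell^{7\delta}$. Since $A_{t_1}\subset\{x\le t_1\}$, we also have $\rho_\infty(x)\le Ce^{-c(x-t_1)/\ell}$ for $x>t_1$. Front sites have a dissolved neighbour, so the same tail bounds apply to $n_f$.

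A site shallower than $X_*-\sigma\ell^{7\delta}$ is w.o.p. surrounded by a circuit in $A_{t_*}$, and so is not on the front. Letting $\delta$ tend to zero slowly gives $W$. ∎

### 4.4. The balance of etchant

**Lemma 8.** *There is $E\prec\ell\varepsilon_*$ such that, for $u_*\le u'\le u\le p_0$,*
$$\ell(u-u')\ge\theta(u')\big(X(u')-X(u)-W\big)-1,\tag{4.8}$$
$$\ell(u-u')\le\theta(u)\big(X(u')-X(u)+2W\big)+E.\tag{4.9}$$
*Inequality (4.9) also holds for $u'=p_f$, with $X(p_f)=X_*$.*

*Proof.* Consider the rows between $X(u)+w(u)$ and $X(u')-w(u')$, if there are any. By (4.7), each contributes at least $\theta(u')$, up to a negligible error, to $M_{t(u')}-M_{t(u)+1}$. This difference is at most $\ell(u-u')$, which proves (4.8).

For (4.9), put $t=t(u')+1$, or $t=\infty$ if $u'=p_f$. Let $\iota$ be a negligible bound on the failure probabilities in (4.7) and on the sums in Lemma 7. Then
$$\ell(u-u')\le M_t-M_{t(u)}\le1+\int_0^1\#\{x\ge1:\rho_{t(u)}(x)+\iota<\lambda<\rho_t(x)-\iota\}\,d\lambda.$$
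We bound the integrand in three ranges.

- If $\lambda<\theta(u)$, the rows counted lie in $(X(u)-w(u),X(u')+W]$.
- If $\lambda=\theta(z)$ with $z\in[u,p_0]$, they lie in $(X(z)-w(z),X(z)+w(z)]$. This follows from the first and third inclusions in (4.7) at $z$, since $t(z)\le t(u)$.
- If $\lambda>\theta(p_0)$, they lie in $[1,w(p_0)]$.

Thus (4.9) holds with $E=1+w(p_0)+2\int_{u_*}^{p_0}w\,d\theta$. Summing over dyadic values of $\varepsilon\ge\varepsilon_*$,
$$E\prec\ell^{1/2}\sum_\varepsilon\varepsilon^{-17/72+5/36}\prec\ell^{1/2}\varepsilon_*^{-7/72}=\ell\varepsilon_*.\qquad∎$$

We draw three consequences.

*The final power.* Take $u=u_*$ and $u'=p_f$ in (4.9). By (4.2), $u_*-p_f\prec\varepsilon_*$. Together with Lemma 7, this gives
$$\tfrac12-p_f=\varepsilon_*\ell^{o(1)}.\tag{4.10}$$

*The power near the front.* Fix a small $\delta>0$ and put $u_+=1/2+\varepsilon_*\ell^\delta$. Taking $u=u_+$ and $u'=u_*$ in (4.9) gives $X_*-X(u_+)\succ\sigma\ell^{31\delta/36}$. By (4.7), w.o.p.,
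$$\text{every site of $A_\infty$ deeper than $X_*-\sigma\ell^{\delta/2}$ is $u_+$-open.}\tag{4.11}$$

*The depth.* For fixed $1/2<u'<u\le p_0$, Lemma 8 places $(X(u')-X(u))/\ell$ between $(u-u')/\theta(u)$ and $(u-u')/\theta(u')$, up to $o(1)$. Riemann sums give $X(u')/\ell\to\int_{u'}^{p_0}du/\theta(u)$.

Summing (4.8) over dyadic intervals gives $X_*-X(1/2+\varepsilon)\le C\ell\sqrt\varepsilon+o(\ell)$ for fixed $\varepsilon$. This difference is at least $-W$, by (4.7). Hence
$$\frac{X_*}{\ell}\longrightarrow\int_{1/2}^{p_0}\frac{du}{\theta(u)}.\tag{4.12}$$

### 4.5. Length and width of the front

Fix a small $\delta>0$. Put $u_\pm=1/2\pm\varepsilon_*\ell^\delta$ and $n=\sigma\ell^{-3\delta}$, so that (2.1) holds. Declare a site open if it is in $A_\infty$ or is $u_-$-open, and closed otherwise. By (4.11), w.o.p. this is a colouring within distance $5n$ of the band $|x-X_*|\le W$.

A solid site adjacent to $A_\infty$ has resistance at least $p_f$, and $p_f\ge u_-$ by (4.10). So $A_\infty$ is a union of open clusters.

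Consider the contour in the dual lattice that separates a front site from a dissolved neighbour. Both sites lie in infinite connected sets, one solid and one liquid, so the contour cannot be a loop. It is therefore an unbounded interface, with front sites along one side.

*Upper bound on the length.* As in the analysis of GP in [6], the two sides of this interface give two arms to distance $n$. By (K2), $n_f(x)\prec n^{-1/4}$ in the band. Since $\delta$ is arbitrary, Lemma 7 yields
$$\max_xn_f(x)\prec\sigma^{-1/4},\qquad\sum_xn_f(x)\prec\sigma^{3/4}.\tag{4.13}$$

*Lower bound on the length.* Tile the plane by cells of side $n$. Call a cell *good* if the conclusion of Lemma 4 holds in the four $n\times3n$ parallelograms that make up its surrounding annulus. Goodness has probability tending to one and finite range of dependence. Counting paths of cells shows that, w.o.p., every path of diameter $n\ell^\delta$ meets a good cell.

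The site just beyond the deepest dissolved site of column $y=0$ is on the front. Follow its interface. By Lemma 7, w.o.p. the interface stays in the band over the distances considered. It meets a good cell within distance $n\ell^\delta$, and then crosses one of the four parallelograms.

There, the open cluster bordering the interface lies in $A_\infty$. The closed cluster lies in an infinite component of the solid. Every edge between the two therefore ends at a front site. By Lemma 4, w.o.p. at least $n^{7/4}\ell^{-\delta}/6$ front sites have $|y|\le2n\ell^\delta$.

Translation invariance gives $\sum_xn_f(x)\ge cn^{3/4}\ell^{-2\delta}$. With (4.13),
$$N_f/L=\sigma^{3/4}\ell^{o(1)}=\ell^{36/79+o(1)}.$$

*Width and position.* Lemma 7 now gives $|x_f-X_*|\le W+1$ and $\sigma_f\le W+1$. By (4.13), the normalized profile gives mass $\prec1/\sigma$ to each row. Chebyshev's inequality then forces $\sigma_f\succ\sigma$.

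Together with (4.10) and (4.12), this proves all four asymptotic formulas for infinite width.

### 4.6. Samples of finite width

Fix $\ell$ large enough that $p_f<1/2$, and let $p_t^L$ be the power in the sample of width $L$. If $p_0=1$, the first row dissolves entirely and the process restarts with power $1-1/\ell$. So in this subsection we may assume $p_0<1$.

By induction on $t$, we have $p_t^L\to p_t$ in probability. Indeed, for any $\kappa>0$, with probability tending to one the set dissolved by time $t$ lies between the sets obtained with the deterministic powers $p_i\pm\kappa$, $i<t$. These two sets occupy at most $t$ rows and have finite range of dependence. Their densities are continuous in $\kappa$, so the law of large numbers gives the claim.

Choose $t_0$ and $u$ with $p_{t_0}<u<1/2$. With probability tending to one, every site dissolved after time $t_0$ lies in a $u$-open cluster that meets the first $t_0+1$ rows. A site dissolved after time $t$ requires such a cluster to have at least $t-t_0$ sites.

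Subcritical cluster sizes have exponential tails. Hence the final power converges to $p_f$. The same tails show that deep rows contribute arbitrarily little to
$$L^{-1}\sum_{v\in\text{front}}x(v)^k,\qquad k=0,1,2.\tag{4.14}$$

It remains to approximate membership of the front by a local event. A site never dissolves if it is $p_0$-closed, or if it is $u$-closed and deeper than $t_0$. The $u$-closed sites are supercritical. Columns that are $p_0$-closed through the first $t_0$ rows occur independently, with positive probability.

Consequently, with probability close to one for large $R$, uniformly in large $L$, a given site $v$ is enclosed by an arch of such sites in $B(v,R)$. The arch has both feet on row $1$, and a $u$-closed path deeper than $t_0$ joins it to row $L$. With probability tending to one, nothing dissolves at that depth. In the infinite sample, the corresponding path runs to infinity.

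On this event, whether $v$ is on the front is decided by the resistances in $B(v,R)$ and the first $O(R^2)$ powers. The law of large numbers, followed by $R\to\infty$, shows that (4.14) converges in probability to $\sum_xx^kn_f(x)$. This completes the proof of the theorem. ∎

### 4.7. EGP compared with GP

The table lists exponents of $V/L$.

| Quantity | GP with $L_g=V/L$ | Published EGP fit | Theorem |
|---|---|---|---|
| $\sigma_f$ | $4/7\approx0.571$ | $0.57\pm0.02$ [3] | $48/79\approx0.608$ |
| $N_f/L$ | $3/7\approx0.429$ | $0.45\pm0.02$ [3] | $36/79\approx0.456$ |
| $(1/2-p_f)^{-1}$ | $3/7\approx0.429$ | $0.46\pm0.02$ [3] | $36/79\approx0.456$ |
| $\sigma_fN_f/L$ | $1$ | close to $1$ [4] | $84/79\approx1.063$ |

The fits for the length and the final power are closer to the new values. The fits for the width and the product are closer to the GP values. The two width laws differ by the factor $\ell^{20/553}$, about nine percent per decade, so corrections at finite $\ell$ or $L$ could mask the difference. We have not tested this numerically.

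## 5. Discussion and conclusion

The conservation law proposed in [4] fails for etching, since $\sigma_fN_f/V=\ell^{5/79+o(1)}$ diverges. The missing factor is the density of a percolation cluster at distance $1/2-p_f$ from the threshold. With it included, the theorem gives
$$\theta(1-p_f)\,\sigma_f\,\frac{N_f}{L}=\Big(\frac VL\Big)^{1+o(1)}.$$
This does not affect the conjecture of [4] for GP itself.

The intrinsic test of [4], which compares $\sigma_f^{7/4}$ with $(N_f/L)^{7/3}$, is confirmed at the level of exponents. Both quantities equal $\ell^{84/79+o(1)}$. An etched front thus has the width and length of a GP front with gradient length $(V/L)^{84/79+o(1)}$. The test eliminates the gradient, so it cannot detect the change of exponent.

The proof has three limitations. It concerns the triangular lattice, and one of its inputs, (K3), comes from a recent preprint. It takes $L\to\infty$ before $\ell\to\infty$, although we expect the same exponents whenever $L\ge\ell^{48/79+\delta}$. Finally, the three power laws are determined only up to factors $\ell^{o(1)}$.
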